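\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}_0}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sinc}{sinc}

\title{A short proof of the optimal rates for testing and estimating\\ sparsity in the Gaussian vector model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector $\theta\in\R^n$ is observed in Gaussian noise of known variance. Carpentier and Verzelen found the minimax separation distances for testing $\|\theta\|_0\le k$, and built an estimator of $\|\theta\|_0$ that attains all of them at once. We give a short, self-contained proof of these results for the whole range of parameters. The lower bound uses explicit priors, obtained by evaluating the Poisson kernel at roots of unity. The upper bound uses exceedance counts and powers of the sinc function, and needs no deviation bound beyond Chebyshev's inequality. The guarantees for the estimator follow from those for the tests by monotonicity.
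\end{abstract}

\section{Introduction}

Sparsity is usually assumed, but one may also ask how much the data can say about it. The basic setting for this question is the Gaussian vector model
\[
Y_i=\theta_i+\sigma\epsilon_i\ ,\qquad i=1,\ldots,n\ ,
\]
with $\theta\in\R^n$ unknown, $\sigma>0$ known, and $\epsilon_1,\ldots,\epsilon_n$ independent standard normal. Carpentier and Verzelen~\cite{CV} determined how well the number $\|\theta\|_0$ of non-zero entries can be tested and estimated. Their answer has several regimes, which their proof reaches by a series of separate constructions. We show that the same answer follows from a much shorter and more elementary argument.

\subsection{Sparsity testing and separation distances}

Let $\B[k]=\{\theta:\|\theta\|_0\le k\}$, and order the entries of $\theta$ so that $|\theta_{(1)}|\ge\cdots\ge|\theta_{(n)}|$. The squared Euclidean distance from $\theta$ to $\B[k]$ is $d_2^2(\theta,\B[k])=\sum_{i>k}\theta_{(i)}^2$. For integers $0\le k<n$ and $1\le q\le n-k$, a test $T$ has risk
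\[
R(T;k,q,\rho)=\sup_{\theta\in\B[k]}\P_\theta[T=1]+\sup_{\theta\in\B[k+q],\ d_2(\theta,\B[k])\ge\rho}\P_\theta[T=0]\ .
\]
The minimax separation distance at risk $\gamma\in(0,1)$ is
\[
\rho^*_\gamma[k,q]=\inf_T\ \sup\{\rho>0:R(T;k,q,\rho)>\gamma\}\ .
\]
One formula describes all the regimes. Put
\begin{equation}\label{eq:psi}
K=k\vee\sqrt n\ ,\qquad L=\log\frac{eK}{\sqrt n}\ ,\qquad \tau=\arsinh\sqrt{\frac Kq}\ ,\qquad \psi^2_{k,q}=\frac{\tau^2}{\tau+L}\ .
\end{equation}
We have $L\ge1$. Also, $\arsinh x\asymp x$ on $(0,1]$ and $\arsinh x\asymp\log(ex^2)$ on $[1,\infty)$. With $\lambda_q=\log(eK/q)$, it follows that
\begin{equation}\label{eq:regimes}
\psi^2_{k,q}\asymp\lambda_q\wedge\frac{\lambda_q^2}{L}\quad\text{if }q\le K\ ,\qquad\qquad \psi^2_{k,q}\asymp\frac{K}{qL}\quad\text{if }q>K\ .
\end{equation}
Table~\ref{tab} spells this out. Up to numerical constants, $\psi_{k,q}$ is the sequence of the same name in~\cite{CV}, where $k$ and $q$ are usually written $k_0$ and $\Delta$.

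\begin{table}[ht]
\centering
\caption{Order of magnitude of $\psi^2_{k,q}$.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c}
Range & $\psi^2_{k,q}$\\ \hline
$k\le\sqrt n$ & $\log(1+\sqrt n/q)$\\
$k>\sqrt n$, $q\le k$ & $\log(1+k/q)\wedge\big[\log^2(1+k/q)\big/\log(1+k/\sqrt n)\big]$\\
$k>\sqrt n$, $q>k$ & $k\big/\big[q\log(1+k/\sqrt n)\big]$
\end{tabular}
\end{table}

\subsection{Our contribution}

We reprove the main results of~\cite{CV}: the lower bound, the matching adaptive test, and the guarantees for a sparsity estimator. These are Theorem~1, Corollary~1 and Theorem~2 of the arXiv version. The rates are theirs, and what we contribute is the proof. It is simpler in three respects.
\begin{enumerate}
\item[(i)] \emph{Explicit priors.} In~\cite{CV}, the existence of priors with matching moments is derived from the Hahn--Banach theorem, the Riesz--Markov theorem and the extremal property of Chebyshev polynomials. We write the priors down. Their two key properties come from summing a geometric series and averaging a Laurent polynomial over roots of unity.
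\item[(ii)] \emph{One Fourier statistic.} The ``bulk'' and ``intermediary'' tests of~\cite{CV} are replaced by a single family, whose expectation is an even power of $\sinc$. There is no truncation error to control. The Bernstein, Hoeffding and Gaussian concentration inequalities are all replaced by Chebyshev's inequality.
\item[(iii)] \emph{Estimation from testing.} In~\cite{CV}, the power analysis is repeated for the estimator, uniformly over all statistics. We only need the power of one test, at one deterministic value of $k$.
\end{enumerate}
Our statements hold for every $n\ge1$ and every $\gamma\in(0,1)$. The extension to unknown $\sigma$, also studied in~\cite{CV}, is not treated here.

\subsection{Related literature}

\paragraph{Signal detection.} The case $k=0$ is classical~\cite{IS,Baraud,DJ,CCT}. We use its second moment method, with the standard prior that places one spike in each block. Combining such a bound with its mirror image for $k$ close to $n$, and freezing some coordinates to reduce $k$, are devices from~\cite{CV}.

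\paragraph{Moment matching.} Lower bounds by moment matching go back to~\cite{LNS} and were developed in~\cite{JN,CL}. Our bound on the $\chi^2$ divergence between Gaussian mixtures follows Cai and Low~\cite{CL}. Explicit measures on Chebyshev nodes have been used for spectrum estimation~\cite{KV} and histogram testing~\cite{CDKL}, and Wu and Yang~\cite{WY} reweight measures by $1/x$ to separate support sizes. Our priors belong to this line of ideas. Their parametrization by the Poisson kernel is what gives their masses in closed form.

\paragraph{Sparsity estimation.} Exceedance counts underlie Higher Criticism~\cite{DJ} and the lower confidence bounds of~\cite{MR,CJL}. Jin~\cite{Jin} introduced weighted integrals of the empirical characteristic function to estimate the proportion of non-zero means, and our Fourier statistics are of this type. Raising $\sinc$ to a power is the classical idea behind Jackson's kernels. The view of sparsity estimation as a nested family of tests is taken from~\cite{CV}.

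\paragraph{Later work.} Sparsity testing in linear regression is studied in~\cite{CV2}, where a lower bound already involves $\log(1+\sqrt{k/q})$, which is of the order of $\tau$ for $k\ge\sqrt n$. Related tools serve for tolerant testing~\cite{KMWB} and for confidence intervals in the two-groups model~\cite{WCG}. We know of no earlier proof of the results below other than the original one.

\subsection{Notation and organization of the paper}

We write $[n]=\{1,\ldots,n\}$ and $\sinc x=\sin(x)/x$, with $\sinc0=1$. The standard normal density is $\phi$, and $p_t=\P[|\epsilon_1|>t]\le e^{-t^2/2}$. The letters $c$ and $C$ denote positive constants that may change from one occurrence to the next. They depend only on their subscripts unless stated otherwise, and $\asymp$ means equality up to such constants.

Section~\ref{sec:test} deals with testing and Section~\ref{sec:est} with estimation. The appendices contain the complete proofs, which use no result from~\cite{CV}.

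\section{Sparsity testing}\label{sec:test}

\subsection{Minimax lower bound}

\begin{thm}\label{thm:lower}
Let $\gamma\in(0,1)$, $0\le k<n$ and $q\in[n-k]$. Then
\begin{equation}\label{eq:lower}
\rho^{*2}_\gamma[k,q]\ge c_\gamma\sigma^2q\psi^2_{k,q}\ .
\end{equation}
If $k\le3n/4$, and in particular if $k\le\sqrt n$, then also
\begin{equation}\label{eq:explicit}
\rho^{*2}_\gamma[k,q]\ge\sigma^2q\log\Big(1+\frac{(1-\gamma)\sqrt n}{4q}\Big)\ .
\end{equation}
Finally, every test of $\B[k]$ against $\{\theta:|\theta_{(k+q)}|\ge c_\gamma\sigma\psi_{k,q}\}$ has maximal error probabilities whose sum exceeds $\gamma$.
\end{thm}

For $\gamma\le1/2$, inequality~\eqref{eq:explicit} gives the explicit bound $\sigma^2q\log(1+\sqrt n/(8q))$ of~\cite{CV}. The heart of the proof is the next lemma. It provides two laws with different masses at the origin, and with no other mass near it, that are hard to tell apart once noise is added.

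\begin{lem}\label{lem:priors}
Let $0<w_0<w_1\le1$ and $\omega=\arsinh\sqrt{w_0/(w_1-w_0)}$, and let $m\ge2\omega$ be an integer. There are finitely supported probability measures $\mu_0,\mu_1$ on $\R$ such that $\mu_i(\{0\})=1-w_i$, all their non-zero atoms have modulus at least $\omega/(4\sqrt m)$, and
\[
\chi^2(\mu_1*\phi,\mu_0*\phi)\le w_0^2e^{-m}\ .
\]
\end{lem}

We shall apply it with $m$ of order $\omega+L$. The squared gap is then of order $\omega^2/(\omega+L)$, which explains the form of~\eqref{eq:psi}.

\subsection{Minimax upper bound}

We use two families of statistics. Up to random fluctuations, each statistic is a lower bound for $\|\theta\|_0$.

\subsubsection{Counting statistics}

For integers $t\ge1$, let
\[
N_t=\#\{i:|Y_i|>\sigma t\}-np_t\ .
\]
These statistics detect entries of $\theta$ that stand above the noise.

\subsubsection{Fourier statistics}

For integers $1\le m\le j$, let $U$ be the sum of $2m$ independent uniform variables on $[-\frac{\sqrt j}{2m},\frac{\sqrt j}{2m}]$. Then $|U|\le\sqrt j$, and the characteristic function of $U$ is
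\[
h_{j,m}(x)=\sinc^{2m}\Big(\frac{\sqrt j\,x}{2m}\Big)\in[0,1]\ .
\]
With $\E_U$ denoting integration over $U$ only, define
\[
F_{j,m}=\sum_{i=1}^n\Big(1-\E_U\big[e^{U^2/2}\cos(UY_i/\sigma)\big]\Big)\ .
\]
We have $\E[e^{u^2/2}\cos(u(x+\epsilon_1))]=\cos(ux)$ for all real $u$ and $x$, and each $\E_U$ term above is at most $e^{j/2}$ in modulus. Therefore
\begin{equation}\label{eq:F}
\E_\theta[F_{j,m}]=\sum_{i=1}^n\big(1-h_{j,m}(\theta_i/\sigma)\big)\le\|\theta\|_0\ ,\qquad \Var_\theta(F_{j,m})\le ne^j\ .
\end{equation}
The variance bound does not depend on $m$, while $h_{j,m}(x)\le e^{-2m}$ for $|x|\ge2em/\sqrt j$. The case $m=1$ is the bulk statistic of~\cite{CV}. Larger values of $m$ cover the intermediate regime.

\subsubsection{Combination of the statistics}

Fix $\alpha\in(0,1)$, let $A=\sqrt{3/\alpha}$, and set
\[
S=\sup_{t\ge1}\big(N_t-A\sqrt n\,e^{-t^2/8}\big)\ \vee\ \sup_{1\le m\le j}\big(F_{j,m}-A\sqrt n\,e^j\big)\ .
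\]
The test $T_k$ rejects the hypothesis $\theta\in\B[k]$ when $S>k$. Terms with $\sigma t\ge\max_i|Y_i|$ or $j>\log(4n)$ are negative, so only finitely many need to be computed.

\begin{thm}\label{thm:upper}
For every $\theta\in\R^n$, we have $\P_\theta[S>\|\theta\|_0]\le\alpha$. In particular, $T_k$ has level $\alpha$. Moreover, for $\beta\in(0,1)$ and $0\le k<n$, we have $\P_\theta[T_k=1]\ge1-\beta$ whenever
\begin{equation}\label{eq:power}
\sum_{i=1}^q\theta^2_{(k+i)}\ge C_{\alpha,\beta}\,\sigma^2q\psi^2_{k,q}\qquad\text{for some }q\in[n-k]\ .
\end{equation}
\end{thm}

The sum in~\eqref{eq:power} is at least $q\theta^2_{(k+q)}$, and it equals $d_2^2(\theta,\B[k])$ when $\theta\in\B[k+q]$. So~\eqref{eq:power} covers both power conditions of~\cite[Corollary~1]{CV}. Taking $\alpha=\beta=\gamma/2$ and using Theorem~\ref{thm:lower} gives the minimax rate.

\begin{cor}
For all $0\le k<n$ and $q\in[n-k]$, we have $\rho^{*2}_\gamma[k,q]\asymp_\gamma\sigma^2q\psi^2_{k,q}$. The test $T_k$ attains this rate for all $q$ simultaneously.
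\end{cor}

\section{Sparsity estimation}\label{sec:est}

Let $\widehat k=(\lceil S\rceil\vee0)\wedge n$. For $0\le k<n$, we have $\widehat k\le k$ if and only if $T_k=0$.

\begin{thm}\label{thm:est}
Let $\beta\in(0,1)$ and $\theta\in\R^n$. Then $\P_\theta[\widehat k>\|\theta\|_0]\le\alpha$. Moreover, with probability at least $1-\beta$,
\begin{equation}\label{eq:est}
\sum_{i=1}^q\theta^2_{(\widehat k+i)}\le C_{\alpha,\beta}\,\sigma^2q\psi^2_{\widehat k,q}\qquad\text{for all }q\in[n-\widehat k]\ .
\end{equation}
On this event, writing $\Delta=(\|\theta\|_0-\widehat k)_+$,
\begin{equation}\label{eq:cert}
\theta^2_{(\widehat k+q)}\le C_{\alpha,\beta}\,\sigma^2\psi^2_{\widehat k,q}\quad\text{for all }q\in[n-\widehat k]\ ,\qquad d_2^2(\theta,\B[\widehat k])\le C_{\alpha,\beta}\,\sigma^2\Delta\,\psi^2_{\widehat k,\Delta}\ ,
\end{equation}
where the last bound is read as $0$ if $\Delta=0$.
\end{thm}

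These are the guarantees of~\cite[Theorem~2]{CV}. For $\alpha+\beta<1$ they are optimal up to constants. Indeed, any estimator $\widetilde k$ defines the test $\mathbf 1\{\widetilde k>k\}$, to which Theorem~\ref{thm:lower} applies with $\gamma=\alpha+\beta$.

\section{Discussion}

The explicit priors lose nothing against those obtained by duality. The squares of their non-zero atoms are an affine image of the extreme points $\cos(\pi l/m)$ of a Chebyshev polynomial. The ratio of the smallest non-zero modulus to the largest is $\tanh(\omega/m)$, exactly as for the measures with $2m$ matching moments in~\cite{CV}.

On the other hand, we have not tried to optimize constants. Our use of Chebyshev's inequality makes $C_{\alpha,\beta}$ polynomial in $1/\alpha$ and $1/\beta$. The statements of~\cite{CV} that we reprove leave this dependence unspecified.

\appendix

\section{Proof of the lower bound}

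In all the proofs we rescale so that $\sigma=1$. We shall twice use the Gaussian identity, valid in any dimension,
\begin{equation}\label{eq:gauss}
\int\frac{\phi(y-x)\phi(y-x')}{\phi(y)}\,dy=e^{\langle x,x'\rangle}\ .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Step 1: Le Cam's method.} Put $\eta=(1-\gamma)/4$. Consider two priors on $\theta$, and let $\chi^2$ be the divergence, in either order, between the resulting laws of $Y$. Suppose that
\begin{equation}\label{eq:goal}
1+\chi^2\le e^{4\eta^2}\ ,
\end{equation}
and that each prior puts mass at least $1-\eta$ on its hypothesis. The total variation distance is at most $\frac12\sqrt{\chi^2}<2\eta$. So the two maximal error probabilities of any test add up to more than $1-4\eta=\gamma$. It remains to build such priors.

\paragraph{Step 2: Small $k$, small $q$ or small $n$.} Given $I\subset[n]$ with $|I|\ge q\vee(n/4)$, choose $q$ disjoint blocks in $I$ of size $b=\lfloor|I|/q\rfloor\ge n/(8q)$. Let $\zeta$ be a random vector that vanishes except at one uniformly chosen position in each block, where it equals a copy of a variable $\xi$. All these choices are independent. We compare a fixed vector $v$ with $v+\zeta$. By~\eqref{eq:gauss}, with primes denoting independent copies,
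\[
1+\chi^2=\E e^{\langle\zeta,\zeta'\rangle}=\Big(1+\frac{\E e^{\xi\xi'}-1}{b}\Big)^q\ .
\]
Hence~\eqref{eq:goal} holds as soon as $\E e^{\xi\xi'}-1\le u^2/2$, where $u=\eta\sqrt n/q$. We arrange this in one of two ways.
\begin{itemize}
\item If $k\le3n/4$, let $a^2=\log(1+u)$. Take $v$ with $k$ entries equal to $a$ and zeros elsewhere, let $I$ be the set of its zeros, and let $\xi$ be uniform on $\{-a,a\}$. Then $\E e^{\xi\xi'}-1=\cosh(a^2)-1=u^2/(2+2u)$.
\item If $k>3n/4$, let $a^2=\log(1+u^2/2)$. Take $v$ with $k+q$ entries equal to $a$ and zeros elsewhere, let $I$ be its support, and let $\xi=-a$. Then $\E e^{\xi\xi'}-1=u^2/2$.
\end{itemize}
In both cases one of $v$ and $v+\zeta$ lies in $\B[k]$, and the other has exactly $k+q$ non-zero entries, all of modulus $a$. This proves~\eqref{eq:explicit}.

It also proves the other two claims whenever $a^2\ge c_\gamma\psi^2_{k,q}$. For $k\le\sqrt n$, this holds by the first row of Table~\ref{tab}. It also holds if $q\le n^{1/3}$, or if $n$ is at most a constant $n_\gamma$. Indeed, in these two cases $a^2\ge c_\gamma\log(1+n)$, while always $\psi^2_{k,q}\le\tau\le\arsinh\sqrt n$.

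\paragraph{Step 3: The remaining range.} Now let $k>\sqrt n$, $q>n^{1/3}$ and $n>n_\gamma$, with $n_\gamma$ large enough. We shall make only $n'$ coordinates random, so that the support size fluctuates by much less than $q$. Put
\[
k'=k\wedge\lfloor q^{3/2}\rfloor\ ,\qquad n'=n-k+k'\ ,\qquad s_0=k'-(k')^{2/3}\ ,\qquad s_1=k'+3q/4\ .
\]
Then $k'\ge\lfloor\sqrt n\rfloor$, $s_0\ge k'/2$, $s_1\le n'$ and $s_1-s_0\le3q$. Apply Lemma~\ref{lem:priors} with
\[
w_i=\frac{s_i}{n'}\ ,\qquad m=\Big\lceil2\omega+\log\Big(1+\frac{k^2}{\eta^2n}\Big)\Big\rceil\le C_\gamma(\omega+L)\ ,
\]
and write $a=\omega/(4\sqrt m)$. Under prior $i\in\{0,1\}$, draw $n'$ coordinates independently from $\mu_i$ and set the other $k-k'$ equal to $a$. There are three things to check.

\emph{The laws of $Y$ are close.} Since $w_0\le k'/n'\le k/n$, we have $n'w_0^2\le k^2/n$. Thus $1+\chi^2\le(1+w_0^2e^{-m})^{n'}\le e^{\eta^2}$, which gives~\eqref{eq:goal}.

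\emph{The non-zero entries are large.} They have modulus at least $a$. Moreover,
\[
\sinh^2\omega=\frac{s_0}{s_1-s_0}\ge\frac{k'}{6q}\ge\frac1{16}\Big(\frac kq\wedge n^{1/6}\Big)\ .
\]
By concavity of $\arsinh$ on $[0,\infty)$, we get $\omega\ge\frac14(\tau\wedge\arsinh n^{1/12})$. As $\tau\le\arsinh\sqrt n$, this gives $\omega\ge c\tau$. The map $x\mapsto x^2/(x+L)$ is increasing, so $a^2\ge c_\gamma\omega^2/(\omega+L)\ge c_\gamma\psi^2_{k,q}$.

\emph{The supports have the right size.} Under prior $i$, we have $\|\theta\|_0=k-k'+X_i$, where $X_i$ is binomial with mean $s_i$. Since $s_1\le2q^{3/2}$, Chebyshev's inequality gives
\[
\P[X_0>k']\le(k')^{-1/3}\le\eta\ ,\qquad \P[|X_1-s_1|>q/4]\le32q^{-1/2}\le\eta\ .
\]
So, with probability at least $1-\eta$, prior $0$ produces $\theta\in\B[k]$. With probability at least $1-\eta$, prior $1$ produces $k+q/2\le\|\theta\|_0\le k+q$, and then $d_2^2(\theta,\B[k])\ge qa^2/2$. This proves~\eqref{eq:lower}.

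For the last claim of the theorem, take instead $s_1=(k'+2q)\wedge n'$. The first two checks are unchanged. If $s_1=n'$, then $X_1=n'\ge k'+q$ surely. Otherwise $\P[X_1<k'+q]\le3q^{-1/2}\le\eta$. In both cases, $|\theta_{(k+q)}|\ge a$ with probability at least $1-\eta$ under prior $1$. \qed

\subsection{Proof of Lemma~\ref{lem:priors}}

\paragraph{Construction.} Let $r=e^{-2\omega/m}$, and consider the Poisson kernel
\[
P(z)=\frac{1-r^2}{|1-rz|^2}=\sum_{j\in\mathbb Z}r^{|j|}z^j\ ,\qquad|z|=1\ .
\]
Define two positive measures by
\[
\nu_\pm=\frac1m\sum_{z^m=\pm1}P(z)\,\delta_{|1-rz|}\ .
\]
The average of $z^j$ over the roots of $z^m=\pm1$ is $(\pm1)^{j/m}$ if $m$ divides $j$, and zero otherwise. This has two consequences. First, the total masses are
\[
\sum_{l\in\mathbb Z}(\pm r^m)^{|l|}=\frac{1\pm r^m}{1\mp r^m}\ ,
\]
that is, $\coth\omega$ for $\nu_+$ and $\tanh\omega$ for $\nu_-$. Second, for $1\le l\le m$, the function
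\[
P(z)|1-rz|^{2l}=(1-r^2)(1-rz)^{l-1}(1-r/z)^{l-1}
\]
is a Laurent polynomial whose exponents are smaller than $m$ in modulus. Both averages equal its constant term. Hence $\nu_+$ and $\nu_-$ have the same moments of orders $2,4,\ldots,2m$.

Since $\tanh^2\omega=w_0/w_1$, the measures $\sqrt{w_0w_1}\,\nu_+$ and $\sqrt{w_0w_1}\,\nu_-$ have masses $w_1$ and $w_0$. Dilate them by $\sqrt m/4$, symmetrize them, and put the missing mass at $0$. This defines $\mu_1$ and $\mu_0$, which share all their moments up to order $2m$. As $2\omega/m\le1$, we have $\omega/m\le1-r\le|1-rz|\le2$. The non-zero atoms therefore have modulus between $\omega/(4\sqrt m)$ and $M=\sqrt m/2$.

\paragraph{Control of the divergence.} Let $f_i=\mu_i*\phi$ and $D_j=\int x^j\,d(\mu_1-\mu_0)$. Then $D_j=0$ if $j\le2m$ or if $j$ is odd. For even $j\ge2$ and $i\in\{0,1\}$, equality of the second moments gives
\[
0\le\int x^j\,d\mu_i\le M^{j-2}\int x^2\,d\mu_0\le w_0M^j\ .
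\]
Hence $|D_j|\le w_0M^j$. By symmetry of $\mu_0$, we also have
\[
\frac{f_0(y)}{\phi(y)}=\int e^{-x^2/2}\cosh(xy)\,\mu_0(dx)\ge e^{-M^2/2}\ .
\]
Using~\eqref{eq:gauss} and expanding $e^{xx'}$ in series, we obtain
\[
\int\frac{(f_1-f_0)^2}{f_0}\le e^{M^2/2}\sum_{j>2m}\frac{D_j^2}{j!}\le w_0^2\,e^{M^2/2-2m}\sum_{j\ge0}\frac{(eM^2)^j}{j!}=w_0^2\,e^{(e+1/2)m/4-2m}\le w_0^2e^{-m}\ . \tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:upper}}

\subsection{Level of the test}

Let $W_t=\#\{i:\theta_i=0,\ |Y_i|>t\}$. Its mean and its variance are both at most $np_t\le ne^{-t^2/2}$. Thus
\[
N_t\le\|\theta\|_0+W_t-\E_\theta W_t\ .
\]
We combine this and~\eqref{eq:F} with Chebyshev's inequality and a union bound. There are $j$ values of $m$ for each $j$, so
\[
\P_\theta[S>\|\theta\|_0]\le\frac1{A^2}\Big(\sum_{t\ge1}e^{-t^2/4}+\sum_{j\ge1}je^{-j}\Big)\le\frac{\sqrt\pi+1}{A^2}\le\alpha\ .
\]

\subsection{Power of the test}

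Assume that $\P_\theta[S\le k]>\beta$. It suffices to show that $\sum_{i\le q}\theta^2_{(k+i)}\le Cq\psi^2_{k,q}$ for all $q\in[n-k]$. Here and below, $C$ depends only on $\alpha$ and $\beta$. Put $B=A+\beta^{-1/2}$. By~\eqref{eq:F} and Chebyshev's inequality, the assumption forces
\begin{equation}\label{eq:key}
\sum_{i=1}^n\big(1-h_{j,m}(\theta_i)\big)\le k+B\sqrt n\,e^j\qquad\text{for all }1\le m\le j\ .
\end{equation}

\paragraph{Step 1: For $q\le K$, we have $\theta^2_{(k+q)}\le C\lambda_q$.} Let $t=\lfloor|\theta_{(k+q)}|/2\rfloor$. As $\lambda_q\ge1$, we may assume that $t\ge1$. Every $|Y_i|$ exceeds $t$ with probability at least $p_t$. For the $k+q$ largest entries of $\theta$, this probability is at least $1-p_t$. So $N_t+np_t$ stochastically dominates a sum of independent Bernoulli variables with mean $(k+q)(1-2p_t)+np_t$ and variance $np_t(1-p_t)$. By Chebyshev's inequality, the assumption forces
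\[
(k+q)(1-2p_t)\le k+B\sqrt n\,e^{-t^2/8}\ .
\]
Since $k$, $q$ and $\sqrt n$ are at most $K$, this gives $q\le(4+B)Ke^{-t^2/8}$. Hence $t^2\le C\lambda_q$, and the claim follows.

\paragraph{Step 2: For $q\le K$, we have $\theta^2_{(k+q)}\le C\lambda_q^2/L$.} Write $\lambda=\lambda_q$ and $D=6+2\log B$. If $L<D\lambda$, the claim follows from Step~1. Otherwise take $m=\lceil\lambda\rceil$ and $j=\lfloor L/2\rfloor$, so that $m\le2\lambda\le L/3\le j$.

Suppose that $|\theta_{(k+q)}|\ge2em/\sqrt j$. Then $h_{j,m}\le e^{-2\lambda}$ at the $k+q$ largest entries of $\theta$, and~\eqref{eq:key} yields
\[
q\le2Ke^{-2\lambda}+B\sqrt n\,e^{L/2}\ .
\]
By definition, $K=qe^{\lambda-1}$ and $\sqrt n=qe^{\lambda-L}$. Dividing by $q$, we get
\[
1\le2e^{-\lambda-1}+Be^{\lambda-L/2}\le2e^{-2}+Be^{1-D/2}=3e^{-2}\ ,
\]
which is false. Hence $\theta^2_{(k+q)}\le4e^2m^2/j\le48e^2\lambda^2/L$.

\paragraph{Step 3: Summation for $q\le K$.} For $i\le q$, we have $\lambda_i=\lambda_q+\log(q/i)\le\lambda_q\log(eq/i)$. Also,
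\[
\sum_{i\le q}\log^2(eq/i)\le q\int_0^1\log^2(e/x)\,dx=5q\ .
\]
Steps~1 and~2 and~\eqref{eq:regimes} therefore give
\[
\sum_{i\le q}\theta^2_{(k+i)}\le Cq\Big(\lambda_q\wedge\frac{\lambda_q^2}L\Big)\le Cq\psi^2_{k,q}\ .
\]

\paragraph{Step 4: Summation for $q>K$.} Let $q_0=\lfloor K\rfloor$, so that $\lambda_{q_0}\le2$. By Step~3, the terms with $i\le q_0$ contribute at most $CK/L$. By Step~2, the other terms satisfy $L\theta^2_{(k+i)}\le C$.

Now apply~\eqref{eq:key} with $m=1$ and $j=\lceil L\rceil$. Since $1-\sinc^2x\ge c(1\wedge x^2)$ and $\sqrt n\,e^j\le e^2K$, we get $\sum_{i=1}^n(1\wedge L\theta_i^2)\le CK$. Consequently,
\[
\sum_{q_0<i\le q}\theta^2_{(k+i)}\le\frac CL\sum_{i=1}^n(1\wedge L\theta_i^2)\le\frac{CK}L\ .
\]
By~\eqref{eq:regimes}, $K/L\asymp q\psi^2_{k,q}$, which completes the proof. \qed

\section{Proof of Theorem~\ref{thm:est}}

If $\widehat k>\|\theta\|_0$, then $S>\|\theta\|_0$. The first claim thus follows from Theorem~\ref{thm:upper}.

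Let $\mathcal K$ be the set of $k\in\{0,\ldots,n-1\}$ for which~\eqref{eq:power} holds. It depends on $\theta$ but not on $Y$, and~\eqref{eq:est} can fail only if $\widehat k\in\mathcal K$. If $\mathcal K$ is empty, there is nothing to prove. Otherwise let $k^*=\max\mathcal K$. By Theorem~\ref{thm:upper},
\[
\P_\theta[\widehat k\in\mathcal K]\le\P_\theta[\widehat k\le k^*]=\P_\theta[T_{k^*}=0]\le\beta\ .
\]
This proves~\eqref{eq:est}. The sum in~\eqref{eq:est} is at least $q\theta^2_{(\widehat k+q)}$, and it equals $d_2^2(\theta,\B[\widehat k])$ for $q=\Delta$. This gives~\eqref{eq:cert}. \qed

\end{document}
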